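\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\Li}{\operatorname{Li}}
\allowdisplaybreaks

\title{Corrected Gr\"unwald--Letnikov methods for multi-term fractional differential equations: Known and unknown singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the weighted shifted Gr\"unwald--Letnikov (WSGL) method with $m$ correction terms for nonlinear multi-term fractional differential equations of leading order $\alpha$, on a uniform mesh with $n_T$ steps of size $\tau$. For any fixed correction exponents we prove a pointwise error bound that includes the computation of the starting values. Outside one critical case, we show that its leading constant never vanishes. The bound extends to semilinear subdiffusion, where it gains up to half an order on the existing estimate. We then remove the need to know the singularities of the solution. For analytic nonlinearities and explicit exponents that depend only on $\alpha$ and $m$, the maximum error is at most $C\tau^\alpha2^{-m}$, with $C$ independent of $m$, up to $m=\lceil(2-\alpha)\log_2n_T\rceil$. At that point the method is uniformly of second order. No choice of $o(\log n_T)$ exponents achieves this.
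\end{abstract}

\section{Introduction}
The purpose of this paper is to determine how much accuracy is gained from each correction term when a multi-term fractional ordinary differential equation (FODE)
\begin{equation}\label{fode}
\sum_{j=1}^Q\nu_j\,{}_CD^{\alpha_j}_{0,t}Y(t)=f(t,Y(t)),\quad 0<t\le T,\qquad Y(0)=Y_0,
\end{equation}
is solved on a uniform mesh. Here $1\ge\alpha=\alpha_1>\dots>\alpha_Q>0$, $\nu_1=1$ and $\nu_j>0$.

Solutions of \eqref{fode} contain fractional powers of $t$. The earlier work on this difficulty that concerns us falls into two groups.
\begin{itemize}
\item[(a)] \emph{Starting weights.} Lubich \cite{Lub85,Lub86} corrects a convolution quadrature so that it is exact for powers $t^{\sigma_1},\dots,t^{\sigma_m}$. For single-term Abel equations he obtains the full order once all powers below a threshold are corrected.
\begin{itemize}
\item[(a1)] Zeng, Zhang and Karniadakis \cite{ZZK} apply this to the WSGL formula of \cite{TZD} and to \eqref{fode}. If $\sigma_1,\sigma_2,\dots$ are the exponents of the solution and $\sigma_m\le2$, their convergence theorem bounds the error by $C\tau^{\min\{2,\sigma_{m+1}\}}$ plus the errors of the starting values. They observe much better accuracy away from $t=0$, and good accuracy with exponents that do not match the solution. They support the second observation by a truncation error estimate for a fixed $m$.
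\item[(a2)] For single-term semilinear subdiffusion with matching exponents, Zhang, Zeng, Jiang and Karniadakis \cite{ZZJK} bound the temporal error by $C\tau^{\sigma_{m+1}+1/2-\alpha}t_n^{(\alpha-1)/2}$ when $\sigma_{m+1}<\alpha+3/2$. This is the best estimate we know for partial correction. They leave open the solvability of the starting system for $m\ge2$, and in that case take the starting values as given.
\end{itemize}
\item[(b)] \emph{Other treatments of the singularity.}
\begin{itemize}
\item[(b1)] Graded or locally refined meshes recover the full order; see, e.g., \cite{KK,LM}. For the uncorrected L1 method on a uniform mesh, sharp pointwise bounds are given in \cite{LQZ}.
\item[(b2)] Modifying the first steps of a BDF$k$ quadrature gives order $k$ at positive times for linear problems \cite{JLZ}, and order $\min\{k,1+2\alpha-\varepsilon\}$ for semilinear ones \cite{WZ}.
\item[(b3)] Unknown exponents can be fitted to data \cite{SZ}. Zhao and Serkh \cite{ZS} approximate superpositions of powers to accuracy $\varepsilon$ by $O(\log(1/\varepsilon))$ powers fixed in advance, using specially chosen collocation points.
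\end{itemize}
\end{itemize}

We keep the scheme of \cite{ZZK} unchanged. Our first results concern fixed exponents. If $t^s$ is the first uncorrected power and $s,\sigma_m<1+\alpha$, the error has the exact size $\tau^{s+1-\alpha}t_n^{\alpha-1}$. Theorems \ref{thm:upper} and \ref{thm:sharp} give the general statement. Theorem \ref{thm:pde} extends the upper bound to subdiffusion, and it answers the solvability question of (a2) for the usual exponents $\sigma_k=k\alpha$.

Fixed exponents therefore give second order only if they match the singularities exactly. Our main result, Theorem \ref{thm:blind}, removes this requirement: with explicit, equally spaced exponents, every additional correction term halves the error bound until second order is reached. The logarithmic number of terms recalls \cite{ZS}. Here, however, the nodes are forced to be $\tau,\dots,m\tau$, and interpolation at these nodes amplifies errors faster than exponentially in $m$. The main work is to control the nonlinear scheme uniformly in $m$ in spite of this. Theorem \ref{thm:lower} shows that a logarithmic number of terms is necessary.

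Section \ref{sec:fd} treats the difference formula. The results for FODEs and for subdiffusion are stated in Sections \ref{sec:fode} and \ref{sec:pde}. The proofs are collected in Section \ref{sec:proofs}, and a summary closes the paper.

\section{Finite difference approximations for fractional derivatives}\label{sec:fd}
Let $J^a$ be the Riemann--Liouville integral and $D^a=\frac{d}{dt}J^{1-a}$, $0<a\le1$. Then ${}_CD^a_{0,t}Y=D^a(Y-Y_0)$ and
\[
D^at^\lambda=\gamma_a(\lambda)t^{\lambda-a},\qquad \gamma_a(\lambda)=\Gamma(\lambda+1)/\Gamma(\lambda+1-a).
\]
Put $\tau=T/n_T$ and $t_n=n\tau$. The WSGL formula and its truncation error are
\[
A^aV^n=\tau^{-a}\sum_{k=1}^ng^{(a)}_{n-k}V(t_k),\qquad E^aV^n=A^aV^n-D^aV(t_n),
\]
where $\sum_{k\ge0}g^{(a)}_kz^k=g_a(z)=(1-z)^a\bigl(1+\frac a2(1-z)\bigr)$.

We use Descartes' rule in the following form \cite[Chapter I]{KS}. A nontrivial combination of $N$ distinct real powers has at most $N-1$ positive zeros, counted with multiplicity. Moreover, $\det(x_i^{\lambda_j})>0$ if the $x_i>0$ and the $\lambda_j$ are strictly increasing.

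Given $0<\sigma_1<\sigma_2<\cdots$, let $\Pi_mV$ be the combination of $t^{\sigma_1},\dots,t^{\sigma_m}$ that interpolates $V$ at $t_1,\dots,t_m$, with $\Pi_0=0$. The corrected formula is
\begin{equation}\label{corr}
A^{a,m}V^n=A^aV^n-E^a(\Pi_mV)^n .
\end{equation}
The last term is a linear combination of $V(t_1),\dots,V(t_m)$, and it makes the formula exact for each $t^{\sigma_r}$. So \eqref{corr} is the formula with starting weights of \cite{Lub86,ZZK}. Note that
\begin{equation}\label{colloc}
A^{a,m}V^n=D^a(\Pi_mV)(t_n),\qquad 1\le n\le m.
\end{equation}

The next two lemmas are variants of results in \cite{Lub86}. In the first, $V$ may take values in a Hilbert space.

\begin{lemma}\label{lem:trunc}
Let $V\in C^3(0,T]$ satisfy $\|t^kV^{(k)}(t)\|\le\sum_ib_i(t/\tau)^{p_i}$ for $0\le k\le3$, where the sum is finite, $b_i\ge0$ and $p_i>-1$. Then
\[
\|E^aV^n\|\le C\tau^{-a}n^{-a}\sum_ib_i\,(n^{-1}+n^{p_i-2}),
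\]
where a term with $p_i=1$ is to be multiplied by $1+\log n$. The constant depends only on $a$ and the $p_i$.
\end{lemma}

\begin{lemma}\label{lem:power}
Let $\tau=1$, $\lambda>0$ and $d_a=-a(5+3a)/24$. Then
\begin{align}
E^a(t^\lambda)^n&=\frac{\zeta(-\lambda)}{\Gamma(-a)}n^{-1-a}+\frac{d_a\Gamma(\lambda+1)}{\Gamma(\lambda-1-a)}n^{\lambda-2-a}+O(n^{-2-a}+n^{\lambda-3-a}),\label{pow1}\\
\bigl[(A^a)^{-1}E^a(t^\lambda)\bigr]^n&=-\frac{\gamma_a(\lambda)\zeta(a-\lambda)}{\Gamma(a)}n^{a-1}+d_a\lambda(\lambda-1)n^{\lambda-2}+O(n^{a-2}+n^{\lambda-3}),\label{pow2}
\end{align}
where $\zeta$ is the Riemann zeta function and $1/\Gamma$ vanishes at the poles of $\Gamma$.
\end{lemma}

The third lemma shows that the correction terms cannot cancel the zeta values by accident.

\begin{lemma}\label{lem:zeta}
Let $m\ge0$ and let $\beta_0,\dots,\beta_m\in(-1,1)$ be distinct. If $P(x)=\sum_rb_rx^{\beta_r}$ is not identically zero and vanishes at $x=1,\dots,m$, then $\sum_rb_r\zeta(-\beta_r)\ne0$.
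\end{lemma}

\begin{remark}
The zeta term of \eqref{pow1} is absent from the truncation estimates in \cite[Section 2]{ZZK}, so we do not use those estimates. If $a<1$ and $\sigma,\sigma_1,\dots,\sigma_m$ are distinct numbers in $(0,1)$, Lemmas \ref{lem:power} and \ref{lem:zeta} show that the error of \eqref{corr} for $t^\sigma$ decays exactly like $n^{-1-a}$. The faster decay $n^{\max\{\sigma,\sigma_m\}-2-a}$ suggested there does not hold.
\end{remark}

\section{Application to multi-term FODEs}\label{sec:fode}
With $\hat y^n=y^n-Y_0$, the scheme of \cite{ZZK} for \eqref{fode} is
\begin{equation}\label{scheme}
\sum_{j=1}^Q\nu_jA^{\alpha_j,m_j}\hat y^n=f(t_n,y^n),\qquad 1\le n\le n_T .
\end{equation}
Let $m=\max_jm_j$. The first $m$ equations are coupled, and we call them the \emph{starting system}. Write $U=Y-Y_0$ and $e^n=Y(t_n)-y^n$. Throughout, $f$ is Lipschitz in $Y$, uniformly in $t$, and $C$ does not depend on $n$ or $\tau$.

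\subsection{Fixed correction terms}
Assume that
\begin{equation}\label{expansion}
U(t)=\sum_{\lambda\in\Lambda}c_\lambda t^\lambda+\rho(t),\qquad \rho\in C^3(0,T],\qquad |\rho^{(k)}(t)|\le Ct^{\bar s-k}\quad(0\le k\le3),
\end{equation}
where $\bar s>0$, $\bar s\ne1+\alpha_j$ for all $j$, and $\Lambda\subset(0,\bar s)$ is finite. No relation between $\Lambda$ and the $\sigma_r$ is required. Let $s_j$ be the least element of $(\Lambda\setminus\{\sigma_1,\dots,\sigma_{m_j}\})\cup\{\bar s\}$, and put
\[
s=\min_j(s_j+\alpha-\alpha_j),\qquad \sigma_*=\max\{s,\sigma_m\},\qquad \mu(\lambda)=\max\{\alpha-1,\lambda-2\},
\]
with $\sigma_*=s$ if $m=0$. If all $m_j$ are equal, then $s=s_1$ is the first uncorrected exponent.

\begin{theorem}[Pointwise error]\label{thm:upper}
Assume \eqref{expansion} and let $\tau$ be small enough.
\begin{itemize}
\item[(i)] For any $y^1,\dots,y^m$, the equations \eqref{scheme} with $n>m$ have a unique solution, and
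\[
|e^n|\le C\Bigl(\tau^s+\max_{1\le k\le m}|e^k|\Bigr)n^{\mu(\sigma_*)}.
\]
\item[(ii)] The starting system has a unique solution. With these starting values,
\begin{equation}\label{upper}
|e^n|\le C\tau^sn^{\mu(\sigma_*)},\qquad 1\le n\le n_T.
\end{equation}
\end{itemize}
\end{theorem}

For $\sigma_m\le s$, the bound \eqref{upper} reads
\[
|e^n|\le C\begin{cases}\tau^{s+1-\alpha}t_n^{\alpha-1},&s\le1+\alpha,\\ \tau^2t_n^{s-2},&s\ge1+\alpha.\end{cases}
\]
Thus second order at positive times needs only the exponents below $1+\alpha$, and no logarithm appears at $s=1+\alpha$. In the example of \cite[Section 5]{ZZK} with $\alpha_1=0.2$, $\alpha_2=0.1$ and $m=0,1,3,5$, the orders guaranteed at $t=1$ rise from $0.2,0.3,0.5,0.7$ to $1,1.1,1.3,1.5$. The orders measured there at $\tau=2^{-12}$ are $1.00,1.07,1.21,1.35$.

\begin{theorem}[Exact order]\label{thm:sharp}
In Theorem \ref{thm:upper}(ii), let all $m_j=m$, and suppose that $s\in\Lambda$ and $c_s\ne0$. There are $\kappa>0$ and nonzero constants $K_1,K$, the last two depending only on $\alpha,s,\sigma_1,\dots,\sigma_m$, such that
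\begin{align*}
e^1&=\tau^s\bigl(K_1c_s+O(\tau^\kappa)\bigr)&&\text{if }m\ge1,\\
e^n&=\tau^sn^{\mu(\sigma_*)}\bigl(Kc_s+O(n^{-\kappa}+t_n^\kappa)\bigr)&&\text{if }\sigma_*\ne1+\alpha.
\end{align*}
\end{theorem}

So \eqref{upper} is attained for every such problem, both in the initial layer and at all small fixed times. The case $\sigma_*=1+\alpha$ is a true exception: for $m=0$, $\alpha=1/3$ and $s=4/3$, the two leading terms of \eqref{pow2} cancel.

\subsection{Correction terms for unknown singularities}
We now drop \eqref{expansion}. Instead we assume that $Y\in C[0,T]\cap C^3(0,T]$ and that, for some $\bar t,\bar u>0$,
\begin{equation}\label{analytic}
f(t,Y_0+u)=\sum_{\lambda,i}a_{\lambda i}t^\lambda u^i\quad(0\le t\le\bar t,\ |u|\le\bar u),\qquad \sum_{\lambda,i}|a_{\lambda i}|\,\bar t^{\,\lambda}\bar u^{\,i}<\infty .
\end{equation}
Here $i=0,1,\dots$, and $\lambda$ runs through an arbitrary countable subset of $[0,\infty)$. This set need not be known, and it may be dense. In particular, \eqref{analytic} holds if $f$ is analytic at $(0,Y_0)$. We take all $m_j=m$ and
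\begin{equation}\label{blind}
\sigma_k=\alpha+(k-1)\delta,\qquad \delta=\frac{3(2-\alpha)}{4m},\qquad 1\le k\le m.
\end{equation}
The starting system is solved by the Picard iteration
\begin{equation}\label{picard}
A^{\alpha,m}\hat y^n_{l+1}=f(t_n,Y_0+\hat y_l^n)-\sum_{j\ge2}\nu_jA^{\alpha_j,m}\hat y^n_l\quad(1\le n\le m),\qquad \hat y_0=0.
\end{equation}

\begin{theorem}[Second order without known exponents]\label{thm:blind}
Assume \eqref{analytic} and use the exponents \eqref{blind}. There are $C$ and $n_0$, independent of $m$ and $\tau$, with the following property. If $n_T\ge n_0$ and $1\le m\le\lceil(2-\alpha)\log_2n_T\rceil$, then \eqref{picard} converges, its limit extends uniquely to a solution of \eqref{scheme}, and
\[
\max_{1\le n\le n_T}|e^n|\le C\,\tau^\alpha2^{-m}.
\]
In particular, $m=\lceil(2-\alpha)\log_2n_T\rceil$ gives $\max_n|e^n|\le C\tau^2$.
\end{theorem}

\begin{theorem}[Logarithmically many terms are necessary]\label{thm:lower}
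Consider ${}_CD^\alpha_{0,t}Y=t^\beta$ with $Y_0=0$ and $\beta\ge0$. For every $m\ge1$ and all exponents $0<\sigma_1<\dots<\sigma_m$,
\begin{equation}\label{lower}
|e^1|\ge\frac{\tau^{\alpha+\beta}}{(1+\beta)\Gamma(\alpha)}\prod_{r=1}^m\frac{|\alpha+\beta-\sigma_r|}{1+\sigma_r-\alpha}.
\end{equation}
Now let $m$ and the $\sigma_r$ depend on $n_T$ in any way, but not on $\beta$. If $\liminf_{n_T\to\infty}m/\log n_T=0$, then for almost every $\beta\in(0,1)$ there is no $\varepsilon>0$ with $e^1=O(\tau^{\alpha+\beta+\varepsilon})$. In particular, the method is not uniformly of second order.
\end{theorem}

\begin{remark}
An upper limit on $m$ is needed in Theorem \ref{thm:blind}. For $\beta=5$ and the exponents \eqref{blind}, each factor in \eqref{lower} is at least $7/5$. Hence the error is unbounded if $m/\log n_T\to\infty$.
\end{remark}

\begin{remark}\label{rem:cond}
Theorem \ref{thm:blind} assumes exact arithmetic; see \cite{DFFW} for the role of rounding in starting weights. For ${}_CD^\alpha_{0,t}Y=f(t)$, a change $\varepsilon$ in $f(t_m)$ changes $y^1$ by $\varepsilon\tau^\alpha J^\alpha\ell(1)$, where
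\[
\ell(x)=\prod_{k<m}\frac{x^\delta-k^\delta}{m^\delta-k^\delta}.
\]
This function has one sign on $(0,1)$. Since $\prod_{k<m}\log(m/k)\le e$ by the inequality of the means, we have $|\ell|\ge cm^{-3/2}\prod_{k<m}\log(2k)$ on $[\frac14,\frac12]$. For $m\asymp\log n_T$ this exceeds every power of $n_T$, so the working precision must grow with $m$. Placing small bumps at $t_m$ along a sparse sequence of step sizes also shows that \eqref{analytic} cannot be replaced by $f\in C^\infty$.
\end{remark}

\section{Application to time-fractional subdiffusion equations}\label{sec:pde}
Let $L$ be a nonnegative self-adjoint operator in a Hilbert space $H$, such as the Dirichlet operator $-\Delta$ or a Galerkin approximation of it. Let $f:[0,T]\times H\to H$ be uniformly Lipschitz in its second argument. We consider
\begin{equation}\label{pde}
\sum_{j}\nu_j\,{}_CD^{\alpha_j}_{0,t}Y+LY=f(t,Y),\qquad\quad \sum_j\nu_jA^{\alpha_j,m_j}\hat y^n+Ly^n=f(t_n,y^n),
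\end{equation}
where $Y(t)$ lies in the domain of $L$ for $t>0$. As in \cite{ZZJK}, an expansion of the solution is a hypothesis here.

\begin{theorem}\label{thm:pde}
Assume \eqref{expansion} in the norm of $H$. Then Theorem \ref{thm:upper}(i) holds for \eqref{pde} in that norm. Theorem \ref{thm:upper}(ii) also holds if
\begin{equation}\label{gap}
\sigma_{r+1}-\sigma_r\ge\alpha,\qquad 1\le r<m_1.
\end{equation}
The constants and the step size restriction depend on $L$ only through the bounds in \eqref{expansion}.
\end{theorem}

For $Q=1$, matching exponents and $s=\sigma_{m+1}\le1+\alpha$, this improves the order at positive times in \cite{ZZJK} by $1/2$. Condition \eqref{gap} covers $\sigma_k=k\alpha$ for every $m$.

\begin{remark}
Some condition on the exponents is needed in (ii). For $Q=1$, $\alpha=1$ and $(\sigma_1,\sigma_2)=(0.1,0.2)$, the determinant \eqref{det} below is positive at $\xi=0$. At $\xi=0.1$ it equals $0.04\cdot2^{0.2}-0.045\cdot2^{0.1}<0$. So the starting system with $f=0$ is singular for some scalar $L>0$.
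\end{remark}

\section{Proofs}\label{sec:proofs}
A Taylor expansion gives
\begin{equation}\label{symbol}
g_a(e^{-p})=p^a\bigl(1+d_ap^2+O(p^3)\bigr),\qquad p\to0 .
\end{equation}

\subsection{Proof of Lemma \ref{lem:trunc}}
By scaling we may take $\tau=1$. Let $\chi$ be a smooth function equal to $1$ on $(0,\frac14]$ and to $0$ on $[\frac12,\infty)$. Then $A^a(\chi V)=0$ and $\|D^a(\chi V)(n)\|\le Cn^{-1-a}\int_0^{1/2}\|V\|$. It remains to treat $W=(1-\chi)V$. Taylor's formula gives
\[
E^aW^n=\int_0^nk(n-y)W''(y)\,dy,\qquad k(x)=\sum_{i\ge0}g_i^{(a)}(x-i)_+-\frac{x^{1-a}}{\Gamma(2-a)}.
\]
The sum is piecewise linear in $x$. Its value at an integer $n\ge1$ is the $n$th coefficient of $zg_a(z)(1-z)^{-2}$, namely
\[
\frac{\Gamma(n+1-a)}{\Gamma(2-a)\Gamma(n)}+\frac a2\,\frac{\Gamma(n-a)}{\Gamma(1-a)\Gamma(n)}=\frac{n^{1-a}}{\Gamma(2-a)}+O(n^{-1-a}),
\]
where the second term on the left is $0$ for $a=1$, $n\ge2$. Hence $|k(x)|\le C(1+x)^{-1-a}$.

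The Laplace transform of $k$ is $(g_a(e^{-p})-p^a)/p^2$, which tends to $0$ with $p$ by \eqref{symbol}. So $\int_0^\infty k=0$, and $k_1(x)=\int_0^xk$ is $O((1+x)^{-a})$. Integration by parts on $[n/2,n]$ gives
\[
E^aW^n=\int_{1/4}^{n/2}k(n-y)W''(y)\,dy+k_1(\tfrac n2)W''(\tfrac n2)+\int_{n/2}^nk_1(n-y)W'''(y)\,dy .
\]
The first term is at most $Cn^{-1-a}\sum_ib_i\int_{1/4}^{n/2}y^{p_i-2}dy$. The other two are at most $C\sum_ib_in^{p_i-2-a}$. \qed

\subsection{Proof of Lemma \ref{lem:power}}
We use two facts from singularity analysis \cite[Theorems VI.1, VI.3 and VI.7]{FS}. First, for $\beta>-1$ the function $\Li_{-\beta}(z)=\sum_{n\ge1}n^\beta z^n$ continues to $\mathbb C\setminus[1,\infty)$, and
\[
\Li_{-\beta}(e^{-p})=\Gamma(\beta+1)p^{-\beta-1}+\zeta(-\beta)+O(p),
\]
where the $O(p)$ term is analytic at $0$. Second, for functions analytic in $\{|z|<2\}\setminus[1,2)$, a term $(1-z)^c$ in the expansion at $z=1$ contributes $n^{-c-1}/\Gamma(-c)+O(n^{-c-2})$ to the $n$th coefficient, and a remainder $O(|1-z|^c)$ contributes $O(n^{-c-1})$.

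The left side of \eqref{pow1} has the generating function $g_a\Li_{-\lambda}-\gamma_a(\lambda)\Li_{a-\lambda}$. Dividing by $g_a$ gives that of \eqref{pow2}. By \eqref{symbol}, with $z=e^{-p}$ and up to functions analytic at $z=1$, these two functions equal
\begin{gather*}
\zeta(-\lambda)p^a+d_a\Gamma(\lambda+1)p^{a+1-\lambda}+O(|p|^{a+1}+|p|^{a+2-\lambda}),\\
-\gamma_a(\lambda)\zeta(a-\lambda)p^{-a}+d_a\Gamma(\lambda+1)p^{1-\lambda}+O(|p|^{1-a}+|p|^{2-\lambda}).
\end{gather*}
The analytic parts are negligible, as one sees by subtracting a Taylor polynomial of high degree. Since $p^c=(1-z)^c(1+O(1-z))$, the lemma follows. \qed

\subsection{Proof of Lemma \ref{lem:zeta}}
For $0<q<1$ we have $\Gamma(q)\zeta(q)=\int_0^\infty\bigl((e^x-1)^{-1}-x^{-1}\bigr)x^{q-1}dx$; see \cite[Section 2.7]{Tit}. Integration by parts and analytic continuation give
\[
\Gamma(1+q)\zeta(q)=-\int_0^\infty x^qe^{-x}\phi(e^{-x})\,dx\quad(|q|<1),\qquad \phi(z)=\frac1{z\log^2z}-\frac1{(1-z)^2}.
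\]
The function $-\phi$ is the derivative of
\[
\frac1{\log z}+\frac1{1-z}=\int_0^1\frac{z^\theta-1}{z-1}\,d\theta=\int_0^1\!\!\int_0^1\theta(1-v+vz)^{\theta-1}\,dv\,d\theta .
\]
Therefore $(-1)^m\phi^{(m)}>0$ on $(0,1)$.

Put $\tilde P(x)=\sum_rb_rx^{-\beta_r}/\Gamma(1-\beta_r)$. Then $k\int_0^\infty\tilde P(x)e^{-kx}dx=P(k)=0$ for $1\le k\le m$. If also $\sum_rb_r\zeta(-\beta_r)=0$, then
\begin{equation}\label{orth}
\int_0^\infty\tilde P(x)e^{-x}\psi(e^{-x})\,dx=0\qquad\text{for all }\psi\in\operatorname{span}\{1,z,\dots,z^{m-1},\phi\}.
\end{equation}
By Descartes' rule, $\tilde P$ changes sign at $l\le m$ points $x_i$. Let $z_i=e^{-x_i}$. If $l<m$, take $\psi=\prod_i(z-z_i)$. If $l=m$, take $\psi$ to be $\phi$ minus its interpolation polynomial at the $z_i$. By the interpolation remainder formula, this is $\prod_i(z-z_i)$ times a function of one strict sign. In both cases the integrand in \eqref{orth} has one sign and is not identically zero, a contradiction. \qed

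\subsection{Proofs of Theorems \ref{thm:upper} and \ref{thm:pde}}
We treat \eqref{pde}; Theorem \ref{thm:upper} is the case $L=0$. Put
\[
\cA=\sum_j\nu_jA^{\alpha_j},\qquad \cK F^n=\tau^\alpha\sum_{k=1}^n(n-k+1)^{\alpha-1}\|F^k\| .
\]
Part (b) of the next lemma is a Gr\"onwall inequality of Dixon--McKee type \cite{DM}.

\begin{lemma}\label{lem:stab}
(a) If $(\cA+L)u^n=F^n$ for $1\le n\le n_T$, then $\|u^n\|\le C\cK F^n$, with $C$ independent of $L$.

(b) If $\mu>-1$ and $\|u^n\|\le C_0\cK u^n+Bn^\mu$ for $1\le n\le n_T$, then $\|u^n\|\le CBn^\mu$ for small $\tau$.
\end{lemma}

\begin{proof}
(a) By the spectral theorem it suffices to show that the Taylor coefficients of $1/G$ are $O((n+1)^{\alpha-1})$, uniformly in $\tau$ and $\xi\ge0$, where $G=\xi+\sum_j\nu_j\tau^{\alpha-\alpha_j}g_{\alpha_j}$.

For $|z|<1$ and $\operatorname{Im}z\le0$ we have $0\le\arg g_a(z)\le\arg g_1(z)\le\pi/2$. The last inequality holds because $\operatorname{Re}g_1(e^{i\theta})=(1-\cos\theta)^2\ge0$. The case $\operatorname{Im}z\ge0$ is symmetric. So all terms of $G$ lie in one quadrant, and $\sqrt2\,|G|$ is at least the sum of their moduli.

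Since $|g_a'|\le C|g_a|/|1-z|$ and $|g_\alpha|\ge|1-z|^\alpha$, we obtain $|(1/G)'|\le C|1-z|^{-1-\alpha}$. Cauchy's formula on $|z|=n/(n+1)$ bounds $n$ times the $n$th coefficient by $Cn^\alpha$. Finally, $1/G(0)\le1$.

(b) Splitting the sum at $k=n/2$ gives, for $b>0$,
\[
\tau^\alpha\sum_{k\le n}(n-k+1)^{\alpha-1}(k/n)^\mu e^{-b(t_n-t_k)}\le C(\tau^\alpha+b^{-\alpha}).
\]
For large $b$ and small $\tau$, the term $C_0\cK u$ can therefore be absorbed in the norm $\max_nn^{-\mu}e^{-bt_n}\|u^n\|$.
\end{proof}

We shall use the elementary bound
\begin{equation}\label{conv}
\sum_{k=1}^n(n-k+1)^{b-1}k^c\le Cn^{\max\{b-1,\,b+c\}}\qquad(0<b\le1,\ c\ne-1),
\end{equation}
which has an extra factor $1+\log n$ when $c=-1$. Let $V=t^\lambda$ with $\lambda>0$, or let $V=\rho$ and $\lambda=\bar s$. Lemma \ref{lem:trunc} and \eqref{conv} give
\begin{equation}\label{key}
\cK(E^{\alpha_j}V)^n\le C\tau^{\lambda+\alpha-\alpha_j}n^{\mu(\lambda+\alpha-\alpha_j)} .
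\end{equation}
In the critical case $V=t^{1+\alpha_j}$ we use \eqref{pow1} instead of Lemma \ref{lem:trunc}; its second term vanishes, and \eqref{key} follows again. We also have
\begin{equation}\label{mono}
\tau^{\lambda'}n^{\mu(\lambda')}\le t_n^{\lambda'-\lambda}\,\tau^\lambda n^{\mu(\lambda)}\qquad(\lambda'\ge\lambda).
\end{equation}

\emph{The error equation.} Let $\Delta f^n=f(t_n,Y(t_n))-f(t_n,y^n)$. For every $n$ at which the scheme holds, \eqref{corr} gives
\begin{equation}\label{erreq}
(\cA+L)e^n=\Delta f^n+\sum_j\nu_jE^{\alpha_j}\bigl(U-\Pi_{m_j}U+\Pi_{m_j}e\bigr)^n .
\end{equation}
Let $U_j$ be obtained from \eqref{expansion} by deleting the powers $t^{\sigma_r}$, $r\le m_j$. Then $U-\Pi_{m_j}U=U_j-\Pi_{m_j}U_j$. By \eqref{key} and \eqref{mono}, $\cK(E^{\alpha_j}U_j)^n\le C\tau^sn^{\mu(s)}$.

Next, $\Pi_{m_j}U_j=\sum_rb_r(t/\tau)^{\sigma_r}$ with $b_r=O(\tau^{s_j})$, so
\[
\cK(E^{\alpha_j}\Pi_{m_j}U_j)^n\le C\tau^{s_j+\alpha-\alpha_j}n^{\mu(\sigma_{m_j}+\alpha-\alpha_j)} .
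\]
If $s_j\ge s_1$, then $s_j\ge s$, and this is at most $C\tau^sn^{\mu(\sigma_m)}$ by \eqref{mono}. If $s_j<s_1$, then $s_j=\sigma_r$ for some $r>m_j$. Hence $\sigma_{m_j}<s_j$, and the bound is at most $C\tau^sn^{\mu(s)}$. Thus
\begin{equation}\label{consist}
\cK\bigl(E^{\alpha_j}(U-\Pi_{m_j}U)\bigr)^n\le C\tau^sn^{\mu(\sigma_*)}.
\end{equation}
In the same way, $\cK(E^{\alpha_j}\Pi_{m_j}e)^n\le C\varepsilon n^{\mu(\sigma_*)}$, where $\varepsilon=\max_{k\le m}\|e^k\|$.

\emph{Proof of (i).} For small $\tau$, each step with $n>m$ is uniquely solvable by the contraction principle. Write $e=e'+e''$, where $e'$ is supported on $n\le m$ and $e''$ on $n>m$. Then $(\cA+L)e''$ vanishes for $n\le m$. For $n>m$ it equals the right side of \eqref{erreq} minus $\cA e'$. Since $g_k^{(a)}=O((k+1)^{-1-a})$, we have $\cK(\cA e')^n\le C\varepsilon n^{\alpha-1}$. Lemma \ref{lem:stab}(a) gives
\[
\|e''^{\,n}\|\le C\cK e''^{\,n}+C(\tau^s+\varepsilon)n^{\mu(\sigma_*)},
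\]
and Lemma \ref{lem:stab}(b) proves (i).

\emph{Proof of (ii).} Let $B_j$ be the $m\times m$ matrix of $\tau^{\alpha_j}A^{\alpha_j,m_j}$ on the first $m$ steps. It does not depend on $\tau$. The matrix $B_1$ is block lower triangular. Its lower diagonal block is triangular with diagonal entries $1+\alpha/2$. Its upper block $B$ has size $m_1$, and by \eqref{colloc}
\begin{align}
\det(B+\xi)\det(k^{\sigma_r})&=\det\bigl(\gamma_\alpha(\sigma_r)k^{\sigma_r-\alpha}+\xi k^{\sigma_r}\bigr)_{k,r\le m_1}\label{det}\\
&=\sum_{S\subset\{1,\dots,m_1\}}\xi^{m_1-|S|}\prod_{r\in S}\gamma_\alpha(\sigma_r)\;\det\bigl(k^{\sigma_r-\alpha\mathbf 1_S(r)}\bigr).\notag
\end{align}
(Franz and Kopteva \cite{FK} reduce the solvability of polynomial collocation to a similar matrix condition, and the next argument is in the spirit of theirs.)

The term with $S=\{1,\dots,m_1\}$ is positive, so $B_1$ is always invertible. Under \eqref{gap}, the exponents in each determinant of the sum are nondecreasing, so every term is nonnegative for $\xi\ge0$. Then $B_1$ has no eigenvalue in $(-\infty,0]$, and $(1+\xi)\|(B_1+\xi)^{-1}\|$ is bounded for $\xi\ge0$. Consequently, if $L=0$ or \eqref{gap} holds, the operator $(B_1+\tau^\alpha L)^{-1}$ on $H^m$ is bounded uniformly in $\tau$ and $L$.

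Multiply the starting system by $\tau^\alpha$. Its remaining terms involve $\tau^\alpha f$ and $\tau^{\alpha-\alpha_j}B_j$ for $j\ge2$, and their Lipschitz constants tend to $0$ with $\tau$. The contraction principle gives a unique solution. By \eqref{consist}, the exact solution satisfies the scaled system with a defect $O(\tau^s)$. Hence $\varepsilon\le C\tau^s$, and (i) gives \eqref{upper}. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}
Below, $\kappa>0$ may decrease from line to line. Put $V=U-\Pi_m\hat y$. Equation \eqref{erreq} becomes
\begin{equation}\label{erreq2}
\cA e^n=\Delta f^n+\sum_j\nu_jE^{\alpha_j}V^n,\qquad n\ge1 .
\end{equation}
By Theorem \ref{thm:upper},
\[
V=c_st^s+\sum_{r=1}^mb_r(t/\tau)^{\sigma_r}+V_1,\qquad b_r=O(\tau^s),
\]
where $V_1$ consists of $\rho$ and of powers with exponents greater than $s$.

Apply $(A^\alpha)^{-1}$ to \eqref{erreq2}. For $j\ge2$, the convolution weights of $(A^\alpha)^{-1}A^{\alpha_j}$ are $O(\tau^{\alpha-\alpha_j}(n+1)^{\alpha-\alpha_j-1})$. This holds because $g_{\alpha_j}/g_\alpha$ is $(1-z)^{\alpha_j-\alpha}$ times a function analytic in $|z|<3$. Together with Lemma \ref{lem:stab}(a) for $Q=1$, and with \eqref{upper} and \eqref{conv}--\eqref{mono}, this yields
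\begin{equation}\label{lead}
e^n=\bigl[(A^\alpha)^{-1}E^\alpha(V-V_1)\bigr]^n+O\bigl(\tau^sn^{\mu(\sigma_*)}t_n^\kappa\bigr).
\end{equation}

We now identify the $b_r$. Put $\sigma_0=s$. Let $W(x)=\sum_{r=0}^ma_rx^{\sigma_r}$, with $a_0=1$, be such that $P=D^\alpha W$ vanishes at $1,\dots,m$. By Descartes' rule, $W$ is unique, every $a_r$ is nonzero, and $P$ has no other positive zero.

For $k\le m$ we have $V(t_k)=e^k$, so \eqref{erreq2} reduces to $\sum_j\nu_jD^{\alpha_j}V(t_k)=\Delta f^k$. Hence $\tau^\alpha D^\alpha(V-V_1)(t_k)=O(\tau^{s+\kappa})$, and so $b_r=c_s\tau^sa_r+O(\tau^{s+\kappa})$. Now \eqref{lead} gives
\[
e^n=c_s\tau^s\epsilon_n+O\bigl(\tau^sn^{\mu(\sigma_*)}t_n^\kappa\bigr),
\]
where $\epsilon=(A^\alpha)^{-1}E^\alpha W$ is computed with step size $1$.

If $m\ge1$, then $K_1=\epsilon_1=W(1)=J^\alpha P(1)$. This is nonzero because $P$ has one sign on $(0,1)$.

For large $n$ we use \eqref{pow2}. If $\sigma_*>1+\alpha$, the largest exponent dominates, and $K=a_rd_\alpha\sigma_*(\sigma_*-1)\ne0$, where $\sigma_r=\sigma_*$. If $\sigma_*<1+\alpha$, then
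\[
K=-\frac1{\Gamma(\alpha)}\sum_{r=0}^ma_r\gamma_\alpha(\sigma_r)\zeta(\alpha-\sigma_r).
\]
This is nonzero by Lemma \ref{lem:zeta} applied to $P$, whose exponents $\sigma_r-\alpha$ lie in $(-1,1)$. \qed

\subsection{Proof of Theorem \ref{thm:blind}}
In this proof all constants are independent of $m$. In the variable $w=(t/\tau)^\delta$, the starting system is a polynomial collocation problem whose nodes cluster at $w=1$. We solve it on a complex disc, where interpolation has a norm that is only polynomial in $m$. We then bound $V=U-\Pi_m\hat y$ and use \eqref{erreq2}, in which $m$ does not otherwise appear.

\medskip\noindent\emph{Step 1: the exact solution.} Define
\[
\cF(h)=f(t,Y_0+J^\alpha h)-\sum_{j\ge2}\nu_jJ^{\alpha-\alpha_j}h .
\]
The series $h=\sum_{\lambda\ge0}h_\lambda t^\lambda$ with finite norm $\sum|h_\lambda|t_*^\lambda$ form a Banach algebra, on which $J^a$ has norm $t_*^a/\Gamma(1+a)$. By \eqref{analytic}, $\cF$ is a contraction of a ball in this algebra if $t_*\le\min\{\bar t,T\}$ is small. Let $h$ be its fixed point. By uniqueness for \eqref{fode}, $U=J^\alpha h$ on $[0,t_*]$.

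In particular, \eqref{expansion} holds with $\Lambda=\emptyset$ and $\bar s=\alpha$. Since $\sigma_m<2$, Theorem \ref{thm:upper}(ii) and its proof settle any bounded range of $m$. From now on $m$ is large.

\medskip\noindent\emph{Step 2: notation.} We regard functions of $t$ as functions of $w$ on $\operatorname{Re}w>0$, with $t^\lambda=\tau^\lambda w^{\lambda/\delta}$. Then
\begin{equation}\label{Jw}
J^aF(w)=\frac{t^a}{\Gamma(a)}\int_0^1(1-u)^{a-1}F(u^\delta w)\,du .
\end{equation}
Put
\[
w_k=k^\delta,\qquad \omega(w)=\prod_{k=1}^m(w-w_k),\qquad X=(t_*/\tau)^\delta,\qquad \Omega=\max\{1,1/\omega(X)\}.
\]
Let $I$ denote interpolation at $w_1,\dots,w_m$ by polynomials of degree less than $m$. We have $2/3\le(m\delta)^{-1}\le4/3$, and we set $\eta=2m\delta/3=1-\alpha/2<1$. The nodes lie in $[1,1+\epsilon]$ with $\epsilon=O(m^{-1}\log m)$. Factors of the form $(1+O(\epsilon+1/m))^m$ are therefore at most $m^C$.

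Let $b=2^{3/4}>1.681$. The restriction on $m$ gives $\tau\le2Tb^{-1/\delta}$, and so $X\ge b-C/m$. On the disc $\cB=\{|w-1|\le3/5\}$ it also gives $|t|\le2T\theta^m$, with $\theta=(8/(5b))^{2/3}<1$. Finally, put
\[
c_0=\max_{0\le r\le1}r(1-r)^{2/3}=\tfrac35\bigl(\tfrac25\bigr)^{2/3}<0.326 .
\]
Since $\omega(X)\ge(X-1-\epsilon)^m$ and $0.326/0.681<0.479$, we have
\begin{equation}\label{Omega}
\Omega\le m^C\,0.681^{-m},\qquad m^C\,\Omega\,0.326^m=O(0.48^m).
\end{equation}
Let $S=\{t:0<|t|\le2T,\ |\arg t|\le\pi/6\}$. On $S$ we have $\bigl|w-|w|\bigr|\le|w|/m$.

\medskip\noindent\emph{Step 3: interpolation of $h$.} We claim that
\begin{align}
|h-Ih|&\le C\Omega|\omega(w)|&&\text{if }\operatorname{Re}w>0,\ |w|\le X,\label{int1}\\
|Ih|&\le C(1+|\omega(w)|)&&\text{if }t\in S,\ |t|\ge t_* .\label{int2}
\end{align}
Consider $F(w)=w^\beta$ with $\beta=\lambda/\delta>0$. We have $F-IF=\omega(w)\,F[w_1,\dots,w_m,w]$. By the Hermite--Genocchi formula, this divided difference is $\binom\beta m$ times the mean of $\xi^{\beta-m}$. Here $\xi=u_0w+\sum_ku_kw_k$, and $(u_0,\dots,u_m)$ is uniformly distributed on the simplex.

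Suppose $\beta\le m$. Then $|\xi|\ge1-u_0$, and $(1-u_0)^{\beta-m}$ has mean $m/\beta$. Hence, for all $\operatorname{Re}w>0$,
\[
|F-IF|\le\Bigl|\binom{\beta-1}{m-1}\Bigr|\,|\omega(w)|\le|\omega(w)| .
\]

Suppose $\beta>m$. Then the Newton coefficients of $IF$ are positive, and $0\le IF(X)\le X^\beta$. For $|w|\le X$ we have $|\xi|\le u_0X+\sum_ku_kw_k$, so
\[
|F[w_1,\dots,w_m,w]|\le F[w_1,\dots,w_m,X]\le X^\beta/\omega(X).
\]
In the region of \eqref{int2} we have $|w-X|\le CX/m$, hence $|w-w_k|\le(1+C/m)(X-w_k)$. Newton's formula then gives $|IF(w)|\le C\,IF(X)\le CX^\beta$.

Multiply these bounds by $|h_\lambda|\tau^\lambda$ and sum over $\lambda$, using $\tau^\lambda X^\beta=t_*^\lambda$. For \eqref{int2}, note also that $\tau^\lambda|F(w)|\le Ct_*^\lambda$ when $\beta\le m$, since then $\lambda\le3/2$. This proves both claims.

\medskip\noindent\emph{Step 4: the starting system.} Let $|\cdot|_\cB$ be the maximum norm on $\cB$. For $F$ analytic near $\cB$, Hermite's formula reads
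\[
IF(w)=\frac1{2\pi i}\int_{\partial\cB}\frac{\omega(z)-\omega(w)}{z-w}\,\frac{F(z)}{\omega(z)}\,dz .
\]
We have $|\omega'|\le m(\frac35+\epsilon)^{m-1}$ on $\cB$ and $|\omega|\ge(\frac35-\epsilon)^m$ on $\partial\cB$. Therefore
\begin{equation}\label{Ibound}
|IF|_\cB\le m^C|F|_\cB .
\end{equation}
For a polynomial $P$ of degree at most $m$, the maximum principle gives
\begin{equation}\label{BW}
|P(w)|\le|P|_\cB\bigl(\tfrac53|w-1|\bigr)^m\qquad(w\notin\cB).
\end{equation}
If $w\in\cB$ and $0<v\le1$, then $|vw-1|\le1-\frac25v\le\frac35v^{-2/3}$, by the definition of $c_0$. So $|P(u^\delta w)|\le u^{-\eta}|P|_\cB$, and \eqref{Jw} gives $|J^aP|_\cB\le C\theta^{am}|P|_\cB$.

Let $\kappa=\alpha-\alpha_2$, or $\kappa=\alpha$ if $Q=1$. Consider the real polynomials of degree less than $m$ with $|P|_\cB\le m^{C_1}$, where $C_1$ exceeds the exponent in \eqref{Ibound}. For large $m$ they satisfy $|J^\alpha P|_\cB\le\bar u/2$, so \eqref{analytic} defines $\cF(P)$ near $\cB$, and $|\cF(P)|_\cB\le C$. Thus $P\mapsto I\cF(P)$ maps this set into itself, with Lipschitz constant at most $m^C\theta^{\kappa m}<1$.

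The functions $J^\alpha P$ span the same space as $t^{\sigma_1},\dots,t^{\sigma_m}$. By \eqref{colloc}, iterating this map from $P=0$ is exactly \eqref{picard}. So \eqref{picard} converges. From now on $P$ denotes the fixed point, so that $\Pi_m\hat y=J^\alpha P$. The steps $n>m$ are uniquely solvable as before.

\medskip\noindent\emph{Step 5: a weighted estimate.} Put $q=Ih-P=IG$, where $G=\cF(h)-\cF(P)$. For $|w-1|<1$ let $\varpi(w)=(1-|w-1|)^{2m/3}$, and define
\[
\|F\|_*=\max_{\cB}\varpi|F|,\qquad N(F)=\sup\{\varpi(vw)|F(vw)|:\ w\in\cB,\ 0<v\le1\}.
\]
We need four estimates.

First, $\varpi|\omega|\le\max_r(r+\epsilon)^m(1-r)^{2m/3}\le m^Cc_0^m$. So \eqref{int1} gives $N(h-Ih)\le m^C\Omega c_0^m$.

Second, $|q|_\cB\le(2/5)^{-2m/3}\|q\|_*$. Hence \eqref{BW} gives
\begin{equation}\label{qout}
|q(w)|\le\|q\|_*\,c_0^{-m}|w-1|^m\qquad(|w-1|\ge3/5).
\end{equation}
It follows that $\varpi|q|\le\|q\|_*$ on the whole disc $|w-1|<1$, and that $N(q)\le\|q\|_*$.

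Third, $1-|vw-1|\ge v(1-|w-1|)$, so $\varpi(u^\delta w)\ge u^\eta\varpi(w)$. By \eqref{Jw}, $\|J^aF\|_*\le C\theta^{am}N(F)$. The series \eqref{analytic} is Lipschitz for complex $|u|\le\bar u/2$, and so $\|G\|_*\le C\theta^{\kappa m}N(h-P)$.

Fourth, write $G-IG=\omega G_1$. By \eqref{Ibound} and the maximum principle,
\[
|G_1|_\cB\le m^C(5/3)^m|G|_\cB\le m^Cc_0^{-m}\|G\|_* .
\]
Since $\|\omega\|_*\le m^Cc_0^m$, we obtain $\|IG\|_*\le m^C\|G\|_*$.

Together these give $\|q\|_*\le m^C\theta^{\kappa m}(\Omega c_0^m+\|q\|_*)$. Hence, for some fixed $\theta_1<1$ and all large $m$,
\begin{equation}\label{qbound}
\|q\|_*\le\theta_1^m\,\Omega\,c_0^m .
\end{equation}

\medskip\noindent\emph{Step 6: bounds on the sector.} Let $t\in S$ and $v=|w|$. We claim that
\begin{equation}\label{Phi}
\Omega|\omega(w)|+|q(w)|\le C\Phi,\qquad \Phi=2^{-m}\bigl(v^{-2m/3}+v^{1.3m}\bigr)+(v/X)^{5m/3}.
\end{equation}
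The function $(v-1)v^{-1.3}$ increases on $[1,13/3]$ and decreases afterwards. It is less than $0.326$ at $v=8/5$, and less than $0.496$ at $v=13/3$.

Suppose $v\le1$. Then $|\omega(w)|\le(1-v+\epsilon+1/m)^m\le m^Cc_0^mv^{-2m/3}$. Also $1-|w-1|\ge v(1-1/m)$, so $|q(w)|\le C\|q\|_*v^{-2m/3}$. The claim follows from \eqref{Omega} and \eqref{qbound}.

Suppose $1\le v\le8/5$. Then $|\omega(w)|\le(v-1+\epsilon+2/m)^m\le m^C0.326^mv^{1.3m}$. Also $1-|w-1|\ge(2-v)(1-4/m)$, so $|q(w)|\le C\|q\|_*(2-v)^{-2m/3}$. The function $(2-v)^{-2/3}v^{-1.3}$ is log-convex and is less than $1.01$ at both ends of the interval. The claim follows again from \eqref{Omega} and \eqref{qbound}.

Suppose $v\ge8/5$. Then $v-w_k\ge v/4$, so $|\omega(w)|\le C\omega(v)$ and $|w-1|^m\le m^C\omega(v)$. By \eqref{qout} and \eqref{qbound}, the left side of \eqref{Phi} is at most $C\Omega\omega(v)$. There are two cases.
\begin{itemize}
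\item If $\Omega=1$, we use $\omega(v)\le(v-1)^m\le2^{-m}v^{1.3m}$.
\item If $\Omega>1$, then $X<2+\epsilon$. The function $\omega(v)v^{-5m/3}$ increases on $[8/5,5/2]$, since $v/(v-w_k)\ge5/3$ there. So $\Omega\omega(v)=\omega(v)/\omega(X)\le(v/X)^{5m/3}$ for $v\le X$. In the remaining range $X\le v\le X(1+C/m)$ we have $\omega(v)/\omega(X)\le C$.
\end{itemize}
This proves \eqref{Phi}.

\medskip\noindent\emph{Step 7: conclusion.} In terms of $x=|t|/\tau$,
\[
\Phi=2^{-m}\bigl(x^{-\eta}+x^{0.975(2-\alpha)}\bigr)+(|t|/t_*)^{1.25(2-\alpha)} .
\]
By \eqref{int1}, \eqref{int2} and \eqref{Phi}, we have $|h-P|\le C\Phi$ on $S\cap\{|t|\le t_*\}$, and $|P|\le C(1+\Phi)$ on all of $S$. Integrate along rays, using $\eta<1$. For $V=U-J^\alpha P$ this gives $|V|\le C|t|^\alpha\Phi$ on $S\cap\{|t|\le t_*\}$. It also gives $|J^\alpha P|\le C|t|^\alpha\Phi$ on $S\cap\{|t|\ge t_*/4\}$, where $\Phi$ is bounded below.

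Now use Cauchy's estimates on the discs $|t'-t|\le t/2$. For $t\le t_*/2$ we apply them to $V$. For $t_*/2\le t\le T$ we apply them to $J^\alpha P$ and use $U\in C^3(0,T]$. For $0<t\le T$ and $0\le k\le3$ we obtain
\[
|t^kV^{(k)}(t)|\le C\tau^\alpha2^{-m}\bigl((t/\tau)^{p_1}+(t/\tau)^{p_2}\bigr)+Ct^{p_3},
\]
where
\[
p_1=\tfrac32\alpha-1\in(-1,1),\qquad p_2=2-\tfrac{2-\alpha}{40}\in(1,2),\qquad p_3=2+\tfrac{2-\alpha}4>2 .
\]
Since $\tau^{\alpha-\alpha_j}n^{-\alpha_j}\le Cn^{-\alpha}$, Lemma \ref{lem:trunc} yields
\[
\tau^\alpha|E^{\alpha_j}V^n|\le Cn^{-\alpha}\bigl(\tau^\alpha2^{-m}n^{p_2-2}+\tau^{p_3}n^{p_3-2}\bigr).
\]
By \eqref{conv}, $\cK(E^{\alpha_j}V)^n\le C(\tau^\alpha2^{-m}+\tau^2)$. The restriction on $m$ gives $\tau^2\le C\tau^\alpha2^{-m}$. Applying Lemma \ref{lem:stab} with $\mu=0$ to \eqref{erreq2} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:lower}}
Put $\beta_r=\sigma_r-\alpha>-1$. We may assume that $\beta\ne\beta_r$ for all $r$. For nodes $1=x_1<\dots<x_m$, let $R$ be $x^\beta$ minus the combination of the $x^{\beta_r}$ that interpolates it at these nodes. By Descartes' rule, the nodes are the only positive zeros of $R$, and they are simple. For the nodes $x_k=k$, \eqref{colloc} gives
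\[
|e^1|=\tau^{\alpha+\beta}|J^\alpha R(1)|\ge\frac{\tau^{\alpha+\beta}}{\Gamma(\alpha)}\int_0^1|R|\,dx .
\]

We show that moving a node to the left decreases $|R|$ on $(0,1)$. Replace $x_i$, $i\ge2$, by $\tilde x\in(x_{i-1},x_i)$, and let $\tilde R$ be the new remainder. By continuity in $\tilde x$, the functions $R$ and $\tilde R$ have the same sign on $(0,1)$. The difference $R-\tilde R$ is a combination of $m$ powers, and it equals $R(\tilde x)\ne0$ at $\tilde x$. Its positive zeros are therefore exactly the $m-1$ unchanged nodes, and they are simple. So $R$ and $R-\tilde R$ agree at $\tilde x$ and change sign at the same points of $(0,\tilde x)$. Hence they have the same sign on $(0,1)$, and $|\tilde R|\le|R|$ there.

Move the nodes, one at a time, to $1+(k-1)\varepsilon$, and let $\varepsilon\to0$. The remainders converge to the unique remainder with an $m$-fold zero at $1$. This is
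\[
R_0(x)=\prod_r(\beta-\beta_r)\cdot[\beta_1,\dots,\beta_m,\beta]\,x^{\lambda},
\]
where the divided difference is taken in $\lambda$. Since $\int_0^1x^\lambda dx=1/(1+\lambda)$,
\[
\int_0^1|R|\,dx\ge\Bigl|\int_0^1R_0\,dx\Bigr|=\frac1{1+\beta}\prod_r\frac{|\beta-\beta_r|}{1+\beta_r}.
\]
This proves \eqref{lower}.

For the second statement, let $\Psi(\beta)=\sum_r\log^+\bigl((1+\beta_r)/|\beta-\beta_r|\bigr)$. Each summand has integral at most $2+\log3$ over $(0,1)$, as one sees by separating the cases $\beta_r\le2$ and $\beta_r>2$. Along a sequence with $m/\log n_T\to0$, the function $\Psi/\log n_T$ therefore tends to $0$ in $L^1(0,1)$. Along a subsequence it tends to $0$ almost everywhere. For each such $\beta$, \eqref{lower} gives $|e^1|\ge\tau^{\alpha+\beta+o(1)}$ along that subsequence. \qed

\section{Summary}
For fixed correction exponents, we determined the exact pointwise order of the corrected WSGL method for nonlinear multi-term FODEs, outside one critical case, with the starting values computed by the method itself. The upper bound holds for semilinear subdiffusion as well, and there the starting system is solvable whenever the exponents are at least $\alpha$ apart.

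For FODEs with unknown singularities, $\lceil(2-\alpha)\log_2n_T\rceil$ equally spaced exponents give uniform second-order accuracy, and $o(\log n_T)$ exponents cannot. We have not determined the best constant in front of $\log n_T$. This result assumes exact arithmetic, and we have not extended it to unbounded operators. The diffusion-wave scheme of \cite{ZZK} is not treated here.

\end{document}
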